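\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Tcol}{\mathbf{T}}
\newcommand{\Ccol}{\mathbf{C}}
\newcommand{\scaf}{\mathbf{L}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\grp}{\mathscr{G}}
\newcommand{\cyc}{\mathscr{Z}}
\newcommand{\hopf}{\mathsf{H}}
\newcommand{\refl}{\underline{\mathsf{R}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Low-genus desingularizations of Coxeter configurations of Clifford tori and a related characterization}
\author{Claude}
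\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hopf preimages of the mirrors of a finite reflection group $W<O(3)$ are Clifford tori. For every $W$ of rank three and every integer $m\geq1$ we desingularize their union by a closed embedded minimal surface of genus $1+\frac m2\abs{W}(\abs{W}-2)$ in the round three-sphere. Kapouleas and Wiygul had treated three pairwise orthogonal tori with $m$ odd and, by gluing, the reducible groups with $m$ large. The irreducible groups yield desingularizations of six, nine, and fifteen tori. For $m\geq2$ we also treat the groups of rank two, and we realize every alignment of the handles. Each surface is generated by an annulus or a M\"obius band with boundary on a scaffolding of great circles. For large $m$ the surfaces are characterized by their scaffolding, their genus, and any fixed area bound. This characterization can fail for $m=2$.
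\end{abstract}

\maketitle

\section{Introduction}

In \cite{KW23} N.~Kapouleas and D.~Wiygul proved that for each integer $\ell\geq0$ the round $3$-sphere $\Sph^3$ contains a closed embedded minimal surface of genus $48\ell+25$ desingularizing three pairwise orthogonal Clifford tori. They generate the surface by reflecting a minimal disc which spans a geodesic hexagon. This method goes back to Lawson \cite{Law}, and Choe and Soret \cite{CS} had used it to desingularize $k$ Clifford tori meeting at equal angles along two great circles. Two sides of the hexagon in \cite{KW23} lie on Hopf fibers, and the reflections through them permute the circles of intersection. These symmetries are special to the configuration, and they force the number of handles along each circle to be $4$ modulo $8$.

In the earlier article \cite{KW22} the same authors used gluing to desingularize, with sufficiently high genus, both the configuration of Choe and Soret and the one obtained by adding the torus equidistant from the two circles. They remarked there on the difficulty of obtaining even the simplest surfaces of the second kind by Lawson's method; \cite{KW23} does so for a subfamily with $k=2$. In related work, Ketover \cite{Ket}, following proposals of Pitts and Rubinstein \cite{PR}, used equivariant min-max to double and desingularize the Hopf preimages of certain geodesic nets with Platonic symmetry. Bai, Wang, and Wang \cite{BWW} obtained seven surfaces from geodesic quadrilaterals adapted to the Hopf fibration, and Bernstein and Ketover \cite{BK} recently used geodesic hexagons to build nonorientable minimal surfaces bounded by a great circle.

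In the present article we dispense with the sides along fibers and prescribe only great circles orthogonal to the fibers. Consider a union $\Tcol$ of $n\geq2$ Clifford tori which are Hopf preimages of great circles, and let $\Ccol$ be the union of the circles of intersection. Borrowing a term from \cite{KW22}, we call a union $\scaf^N\subset\Tcol$ of great circles orthogonal to the fibers a \emph{scaffolding of order $N$} if it is invariant under reflection through each of its circles and meets each fiber in $\Tcol$ in exactly $2N$ equally spaced points. We show in Proposition \ref{scaffolding} that a scaffolding exists precisely when $\Tcol$ is the preimage of the mirrors of a finite reflection group $W<O(3)$ and
\begin{equation}
\label{admissible}
N=m\abs{W}/2\qquad\text{for an integer }m\geq1.
\end{equation}
The possibilities are listed below, with $k\geq2$. The first row has rank two and the others have rank three.
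\[
\begin{array}{c|c|c|c|c}
W&\abs{W}&n&N&1+N(\abs{W}-2)\\ \hline
I_2(k)&2k&k&km&1+2k(k-1)m\\
I_2(k)\times A_1&4k&k+1&2km&1+4k(2k-1)m\\
A_3&24&6&12m&1+264m\\
B_3&48&9&24m&1+1104m\\
H_3&120&15&60m&1+7080m
\end{array}
\]

Suppose a closed embedded surface contains $\scaf^N$ and meets $\Ccol$ nowhere else. Each arc of $\Ccol\setminus\scaf^N$ then lies on one of its two sides. The resulting pattern describes how the handles along different circles are aligned. It is recorded by a set $J$ of sides of a chamber of $W$, which we call the \emph{type} of the surface and which necessarily satisfies $\abs{J}\equiv m\pmod 2$ (Proposition \ref{colorings}).

\begin{thm}[Desingularizations of Coxeter configurations]
\label{thm:existence}
Let $W<O(3)$ be a finite reflection group with $n\geq2$ mirrors, let $m\geq1$, and set $N=m\abs{W}/2$. Let $J$ be a set of sides of a chamber with $\abs{J}\equiv m\pmod2$ and $(m,\abs{J})\neq(1,1)$. Then $\Sph^3$ contains a closed embedded minimal surface $M_{W,m,J}$ with the following properties.
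\begin{enumerate}[(i)]
\item It contains $\scaf^N$, meets $\Ccol$ only on $\scaf^N$, and has type $J$.
\item It has genus $1+N(\abs{W}-2)$ and area less than $2\pi^2n$.
\item As $m\to\infty$ these surfaces converge to $\Tcol$ as varifolds, and smoothly away from $\Ccol$. Dilated by $N$ about a point of $\scaf^N$ where $p\geq2$ tori meet, they subconverge smoothly to the Karcher--Scherk tower with $2p$ wings.
\end{enumerate}
In particular, if $W$ has rank three, then such a surface exists for every $m\geq1$, that is, on every scaffolding.
\end{thm}

For three pairwise orthogonal tori ($W=I_2(2)\times A_1$) we obtain every genus $24m+1$, in all four types once $m\geq2$. The existence theorem of \cite{KW23} is the case of this group with $m$ odd and $\abs{J}=3$, and \cite{CS} concerns $I_2(k)$ with $m$ even. For the first two rows of the table, Theorem \ref{thm:existence} removes the high-genus hypothesis from the simplest families of \cite{KW22}. We know of no earlier desingularization of the last three configurations in any genus. We have not determined whether individual surfaces coincide with ones in \cite{Ket} or \cite{BWW}.

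We prove (i) and (ii) in Section \ref{sec:construction}. Modulo the reflections through the scaffolding, $\Tcol$ is a creased annulus or M\"obius band, and we minimize area in its isotopy class. The difficulty is that the band must pass on prescribed sides of the singular axes of the quotient, so that in general it lies in no chamber. We therefore first solve auxiliary Plateau problems for discs, and we show that their solutions bound a mean-convex solid torus containing the band.

Our second result characterizes the surfaces of high genus. Unlike the characterization in \cite{KW23}, it makes no assumption on how the surface meets the cells of a tessellation.

\begin{thm}[A characterization in high genus]
\label{thm:characterization}
Given $W$ and $\Lambda>0$, there is $m_0$ such that the following holds for all $m\geq m_0$ and $N=m\abs{W}/2$. Every closed embedded minimal surface in $\Sph^3$ which contains $\scaf^N$, has area at most $\Lambda$, and has genus at most $1+N(\abs{W}-2)$ equals $M_{W,m,J}$ or $e^{\mathrm{i}\pi/N}M_{W,m,J}$ for some $J$.
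\end{thm}

The hypotheses hold, up to congruence, for the surfaces of \cite{KW23} and for those obtained in \cite[Theorem 7.1]{KW22} from the initial surfaces $M(k,m,1,1,\sigma)$ and $N(k,m,1,1,1,\sigma'_1,\sigma'_{-1})$. In high genus all of these are therefore congruent to surfaces constructed here.

Section \ref{sec:characterization} contains the proofs of Theorem \ref{thm:characterization} and Theorem \ref{thm:existence}(iii). We also show there that a lower bound on $m$ is needed in Theorem \ref{thm:characterization}. We leave open the case $(m,\abs{J})=(1,1)$. We do not extend to the new surfaces the low-genus uniqueness within a prism proved in \cite{KW23}, nor do we treat the surfaces of \cite{KW22} with unequal numbers of handles along different circles.

\section{Notation and conventions}

We write $\abs{X}$ for the area of a surface or the cardinality of a finite set. We view $\Sph^3$ as the unit sphere of $\C^2$. The Hopf projection
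\[
\Pi(w_1,w_2):=\Bigl(\Re w_1\overline{w_2},\ \Im w_1\overline{w_2},\ \tfrac12(\abs{w_1}^2-\abs{w_2}^2)\Bigr)
\]
is a Riemannian submersion onto the sphere $\Sph^2(1/2)$, which has area $\pi$. Its fibers are the orbits of the isometries $\hopf^t(w):=e^{\mathrm{i}t}w$. A curve orthogonal to the fibers is called \emph{horizontal}.

The preimage of a great circle $c$ is a Clifford torus, of area $2\pi^2$. It is foliated by horizontal great circles, each covering $c$ twice. If $L$ is one of these, then the reflection $\refl_L\in SO(4)$ through $L$ is complex conjugation in suitable unitary coordinates. Hence it covers the reflection of $\Sph^2(1/2)$ through $c$, and
\begin{equation}
\label{relations}
\refl_L\hopf^t=\hopf^{-t}\refl_L,\qquad \refl_{\hopf^tL}=\hopf^{2t}\refl_L.
\end{equation}

We use the standard holonomy formula. If $D\subset\Sph^2(1/2)$ is a closed disc with piecewise smooth, suitably oriented boundary, then the horizontal lift of $\partial D$ starting at $x$ is homotopic in $\Pi^{-1}(D)$, with fixed endpoints, to the path
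\begin{equation}
\label{holonomy}
t\mapsto\hopf^tx,\qquad 0\leq t\leq2\abs{D}.
\end{equation}

A closed embedded minimal surface in $\Sph^3$ is connected \cite{Fr} and is invariant under reflection through every great circle it contains \cite{Law}. Its \emph{sides} are the two components of its complement. A \emph{band} is a compact annulus or M\"obius band. For basic facts on finite reflection groups we refer to \cite[Chapter 1]{Hum}.

\section{Plateau problems in minimal polyhedra}

By a \emph{minimal polyhedron} we mean a compact Riemannian $3$-manifold with corners which is locally isometric to a region $\{f_1\geq0,\dots,f_r\geq0\}$ of $\Sph^3$, where $r\leq3$ and the $f_i$ are smooth functions with independent differentials and minimal zero sets. Its faces are thus minimal and its dihedral angles lie in $(0,\pi)$. Such a boundary satisfies condition (C) of \cite{MY2} and is sufficiently convex in the sense of \cite{HS}. We need the following special cases of known results.

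\begin{thm}[Least-area discs and bands]
\label{plateau}
Let $\Omega$ be a minimal polyhedron homeomorphic to a solid torus.
\begin{enumerate}[(i)]
\item \textup{(Meeks--Yau \cite{MY1}, \cite{MY2}.)} A piecewise smooth Jordan curve in $\partial\Omega$ which is contractible in $\Omega$ bounds a least-area disc in $\Omega$. Every such disc is embedded, is minimal in its interior, and is either properly embedded or contained in $\partial\Omega$. Properly embedded least-area discs with disjoint boundaries are disjoint.
\item \textup{(Hass--Scott \cite[Theorem 6.12]{HS}; see also \cite{MSY}.)} Let $F\subset\Omega$ be a properly embedded, piecewise smooth, $\pi_1$-injective band. The infimum of area in its isotopy class relative to $\partial F$ is attained by an embedded band with boundary $\partial F$. This band is minimal in its interior and is either properly embedded or contained in $\partial\Omega$.
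\end{enumerate}
\end{thm}

\begin{prop}[Reflection at edges and corners]
\label{reflection}
Let $F\subset\Omega$ be a properly embedded least-area surface as in Theorem \ref{plateau}, and identify a neighborhood of $x\in\partial F$ with a region of $\Sph^3$. Suppose that near $x$ the curve $\partial F$ consists of two geodesic arcs meeting at $x$ at angle $\pi/p$, for an integer $p\geq1$. If $p\geq2$, suppose also that $x$ is not interior to a face of $\Omega$. Then the $2p$ images of $F$ under the group generated by the reflections through these arcs form, near $x$, a smooth embedded minimal disc, in which $F$ is a sector of angle $\pi/p$.
\end{prop}

\begin{proof}
Parametrize a neighborhood of $x$ in $F$ conformally by the sector $\{\abs{\zeta}<1,\ 0\leq\arg\zeta\leq\pi/p\}$, with $0$ going to $x$. The parametrization $f$ is continuous, has finite energy, and is smooth up to the two open radii \cite{HH}. Repeated reflection \cite{Law} extends it to a conformal harmonic map of the punctured disc, and the puncture is removable \cite{SU}. In normal coordinates at $x$ we then have
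\[
f(\zeta)=\Re(a\zeta^b)+O(\abs{\zeta}^{b+1}),\qquad a\in\C^3\setminus\{0\},\quad a\cdot a=0,
\]
for an integer $b\geq1$. It suffices to show $b=1$.

Suppose $x$ is interior to a face, so that $p=1$, and let $u$ be the distance from $f$ to that face. Then $u>0$ in the open half disc, and $\abs{\Delta u}\leq C(u+\abs{\nabla u})$ near $0$ because the face is minimal. The Hopf boundary lemma gives $b=1$.

Otherwise the tangent cone of $\Omega$ at $x$ is convex and contains no plane. It contains the planar sector of angle $b\pi/p$ swept out by the leading term of $f$, so $b\pi/p\leq\pi$. The two rays bounding this sector make the angle $\pi/p$, and again $b=1$.
\end{proof}

\section{Desingularizations of Coxeter configurations of Clifford tori}
\label{sec:construction}

\subsection*{Initial configuration and scaffolding}
Let $\arr$ be a set of $n\geq2$ great circles in $\Sph^2(1/2)$, and set $\Tcol:=\Pi^{-1}(\bigcup\arr)$.

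\begin{prop}[Existence of scaffoldings]
\label{scaffolding}
The set $\Tcol$ carries a scaffolding of order $N$ if and only if $\arr$ is the set of mirrors of a finite reflection group $W$ and \eqref{admissible} holds. The scaffolding is then unique up to the translations $\hopf^t$.
\end{prop}

\begin{proof}
Suppose there is a scaffolding. Its reflections preserve $\Tcol$, so $\arr$ is invariant under reflection through each of its members. The unit normals to the members of $\arr$ thus form a root system, and $\arr$ is the set of mirrors of a finite reflection group $W$. Each torus contains $N$ circles of the scaffolding, and these pass through all $2N$ points of the scaffolding on each of its fibers. Hence the scaffolding is preserved by horizontal transport along the connected graph $\bigcup\arr$, which proves uniqueness. A chamber has area $\pi/\abs{W}$, so \eqref{holonomy} gives $2\pi/\abs{W}\in(\pi/N)\Z$. This is \eqref{admissible}.

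Conversely, the holonomy group of the graph is generated by the boundaries of the chambers, hence by $\hopf^{2\pi/\abs{W}}=\hopf^{m\pi/N}$. Transporting one orbit of $\hopf^{\pi/N}$ along the graph therefore produces a union of horizontal great circles meeting each fiber of $\Tcol$ in one such orbit. Reflection through one of these circles takes this union to another set with the same description. The two sets share that circle, so they coincide.
\end{proof}

Fix $W$, $m$, $N$, and $\scaf=\scaf^N$. Let $p_v$ be the number of mirrors through a vertex $v$ of $\bigcup\arr$. This graph has $\sum_vp_v$ edges and $\abs{W}$ faces, and $\scaf$ covers it with degree $2N$. Euler's formula gives
\begin{equation}
\label{euler}
\sum_v(p_v-1)=\abs{W}-2,\qquad \chi(\scaf)=-2N(\abs{W}-2).
\end{equation}

\subsection*{Symmetries}
Let $\grp<SO(4)$ be generated by the reflections through the circles of $\scaf$, and let $\cyc:=\langle\hopf^{2\pi/N}\rangle$.

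\begin{prop}[The group $\grp$]
\label{group}
The natural surjection $\grp\to W$ has kernel $\cyc$. The group $\grp$ acts freely off $\scaf\cup\Ccol$. The stabilizer of a point of $\scaf$ is generated by the reflections through the circles of $\scaf$ containing it. The stabilizer of a point of $\Ccol\setminus\scaf$ over $v$ consists of the rotations about its fiber by multiples of $2\pi/p_v$.
\end{prop}

\begin{proof}
By \eqref{relations}, $\cyc$ is a normal subgroup of $\grp$, and the reflections through the circles of $\scaf$ over a given mirror form one coset of $\cyc$. Consider two walls of a chamber meeting at $v$. We can represent their cosets by reflections through circles which meet at a point over $v$, at angle $\pi/p_v$. The product of these reflections is a rotation about the fiber by $2\pi/p_v$. So the cosets belonging to the walls satisfy the Coxeter relations and define a homomorphic section $W\to\grp/\cyc$. This section is onto, since every mirror is the image of a wall under $W$. The first claim follows.

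Since $\cyc$ acts freely, the stabilizer of a point $x$ injects into the stabilizer of $\Pi(x)$ in $W$. The latter is generated by the reflections it contains. Every lift to $\grp$ of a reflection is a reflection through a circle of $\scaf$. Thus each of these reflections has a lift fixing $x$ if $x\in\scaf$, and none does if $x\notin\scaf$. Together with the rotations found above, this proves the remaining claims.
\end{proof}

\subsection*{Tessellation}
Let $d\in\{2,3\}$ be the rank of $W$. Fix a closed chamber $\Delta$, with vertices $v_i$ and with sides $e_i$ from $v_i$ to $v_{i+1}$, where $i\in\Z/d\Z$. It meets each orbit of $W$ exactly once. The solid torus
\[
V:=\Pi^{-1}(\Delta)
\]
is a minimal polyhedron with dihedral angles $\pi/p_{v_i}\leq\pi/2$.

Let $\gamma:\R\to\scaf$ be a horizontal lift of a $d$-periodic parametrization of $\partial\Delta$ which takes $[i,i+1]$ to $e_i$. By \eqref{holonomy} we may choose the orientation so that $\gamma(s+d)=\hopf^{m\pi/N}\gamma(s)$. Then
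\[
\Phi:\R^2\to\partial V,\qquad\Phi(s,t):=\hopf^{\pi t/N}\gamma(s),
\]
is a covering map with $\Phi^{-1}(\scaf)=\R\times\Z$ and with deck lattice
\begin{equation}
\label{lattice}
\Z\,(d,-m)+\Z\,(0,2N).
\end{equation}
The first generator is a meridian of $V$ and the second is a fiber. For $i,j\in\Z$ we call
\[
\Phi(\R\times[j,j+1]),\qquad \Phi([i,i+1]\times[j,j+1]),\qquad I_{i,j}:=\Phi(\{i\}\times(j,j+1))
\]
a \emph{row}, a \emph{rectangle}, and a \emph{rung}, respectively. The rungs are the components of $(\Ccol\cap V)\setminus\scaf$.

Over a side $e_i$, the group $\cyc$ acts by translating $t$ by even integers, and the reflections through circles of $\scaf$ act by $t\mapsto2j-t$. Consequently
\[
B_0:=\Tcol/\grp
\]
is obtained from $[0,d]\times[0,1]$ by gluing the two ends, with a flip when $m$ is odd. It is a band with boundary $\scaf/\grp$ and area $2\pi^2n/\abs{\grp}$.

\subsection*{Colorings and panels}
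A \emph{coloring} makes each rung white or black, alternately along each of the $d$ fibers in $\Ccol\cap V$. Whether the two rungs of a rectangle have the same color then depends only on the side of $\Delta$ below it. The \emph{type} of the coloring is the set $J$ of sides over which the colors differ.

Let $M$ be a closed embedded surface containing $\scaf$ with $M\cap\Ccol=\scaf\cap\Ccol$. It crosses $\Ccol$ orthogonally, so its two sides define a coloring, up to exchanging the colors. The \emph{type of $M$} is the type of this coloring.

\begin{prop}[Types]
\label{colorings}
A set $J$ of sides is the type of a coloring if and only if $\abs{J}\equiv m\pmod2$. It then determines the coloring up to exchanging the colors.
\end{prop}

\begin{proof}
Along $I_{0,0},I_{1,0},\dots,I_{d,0}=I_{0,m}$ the color changes $\abs{J}$ times, while along the fiber from $I_{0,0}$ to $I_{0,m}$ it changes $m$ times. The colors of $I_{0,0},\dots,I_{d-1,0}$ can be chosen freely and determine all the others.
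\end{proof}

Until the proof of Theorem \ref{thm:existence} we fix a coloring of type $J\neq\emptyset$ with $(m,\abs{J})\neq(1,1)$. Cut every row along its black rungs, and call the closures of the pieces \emph{panels}. They tile $\partial V$ and are permuted by $\cyc$. A panel is \emph{short} if it is a single rectangle, and \emph{long} otherwise. A long panel is creased along each of its white rungs.

\begin{prop}[Embeddedness of the panels]
\label{panels}
Each panel is the homeomorphic image under $\Phi$ of a set $[a,a+\ell]\times[j,j+1]$. In particular it is a closed disc.
\end{prop}

\begin{proof}
Along a row the color changes exactly across the rectangles over $J$, and a long panel runs from one such rectangle to the next. So its length satisfies $\ell\leq d+1<2d$. If $m=1$, then $\abs{J}=d=3$ and $\ell=2<d$. We must check that $[-\ell,\ell]\times[-1,1]$ contains no nonzero vector of \eqref{lattice}. Such a vector would have first coordinate $0$ or $\pm d$. In the first case its second coordinate has absolute value at least $2N\geq4m$. The second case requires $m\geq2$, and the second coordinate then has absolute value at least $m$. Both are impossible.
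\end{proof}

\subsection*{Barriers}
We now span the boundary of each long panel by a minimal disc.

\begin{prop}[Caps and lenses]
\label{caps}
One can assign to each long panel $P$, equivariantly under $\cyc$, a properly embedded least-area disc $D_P\subset V$ with boundary $\partial P$, so that the closed balls $X_P\subset V$ bounded by the spheres $P\cup D_P$ meet one another only in $\partial V$.
\end{prop}

\begin{proof}
The group $\cyc$ acts freely on $\Sph^3$ and hence, by Brouwer's theorem, on the set of panels. For small $\epsilon>0$ let $P^\epsilon\subset P$ be the image of $[a+\epsilon,a+\ell-\epsilon]\times[j+\epsilon,j+1-\epsilon]$. Use Theorem \ref{plateau}(i) to choose, equivariantly, least-area discs $D^\epsilon_P\subset V$ spanning the pairwise disjoint curves $\partial P^\epsilon$. The only disc in the torus $\partial V$ bounded by $\partial P^\epsilon$ is $P^\epsilon$, which is creased. So the $D^\epsilon_P$ are properly embedded and pairwise disjoint.

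Parametrize them conformally with a three-point normalization and let $\epsilon\to0$. The energies are bounded. Along a subsequence the maps converge weakly in $W^{1,2}$ and, by the Courant--Lebesgue lemma, their boundary values converge uniformly to a monotone parametrization of $\partial P$. The least areas for $\partial P^\epsilon$ and $\partial P$ differ by at most $\abs{P\setminus P^\epsilon}$. Hence the limit $D_P$ is a least-area disc and no energy is lost, so the convergence is smooth in the interior \cite{SU}. As before, $D_P$ is properly embedded.

Let $P\neq P'$ be long panels. They are discs with disjoint interiors in a torus, so $\partial P'\not\subset P$. In particular $D_P\neq D_{P'}$. If the interiors of these minimal discs met, they would therefore meet transversely somewhere, and so would $D^\epsilon_P$ and $D^\epsilon_{P'}$ for some $\epsilon$. Thus the interiors are disjoint. Since $V$ is irreducible, $P\cup D_P$ bounds a ball $X_P$ with $X_P\cap\partial V=P$. The interior of $D_{P'}$ cannot lie in $X_P$, because $\partial P'\not\subset P$, so it is disjoint from $X_P$. Exchanging $P$ and $P'$ completes the proof.
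\end{proof}

For a short panel we set $X_P:=D_P:=P$. We call $D_P$ the \emph{cap} and $X_P$ the \emph{lens} of $P$. The corners of $\partial P$ lie on edges of $V$ and have angles $\pi/2$ or $\pi/p_v$. By Proposition \ref{reflection} each cap therefore extends as a smooth minimal surface past every point of its boundary, and at a corner it is tangent to the plane spanned by the two edges. The Hopf boundary lemma shows that, along an open edge, the cap of a long panel makes a positive angle with that panel, and two caps sharing the edge make a positive angle with each other.

Define
\[
\widehat U:=\grp\Bigl(\bigcup_PX_P\Bigr)\subset\Sph^3,\qquad U:=\widehat U/\grp.
\]

\begin{prop}[Geometry of $U$]
\label{polyhedron}
The space $U$ is a minimal polyhedron homeomorphic to a solid torus, and it deformation retracts onto $B_0$. Its faces are the images of the caps, and its edges are the images of the rungs and of the horizontal edges of the rectangles.
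\end{prop}

\begin{proof}
In the interior of $V$ the set $\widehat U$ is a disjoint union of lenses, with smooth minimal boundary, and the stabilizers are trivial. So consider $x\in\partial V$. In each case we exhibit a region $Y$ such that, near $x$, the set $\widehat U$ is the union of the images of $Y$ under the stabilizer of $x$. By Propositions \ref{group} and \ref{caps}, these images meet only along $\scaf\cup\Ccol$, and $Y$ serves as a chart for $U$.

\emph{The interior of a rectangle $R$.} Let $\rho$ be the reflection through a horizontal edge of $R$. Then $\rho R$ is the rectangle across that edge, and it has the opposite colors. Let $P\supset R$ and $P'\supset\rho R$ be the corresponding panels, and set
\begin{equation}
\label{edgechart}
Y:=X_P\cup\rho X_{P'}.
\end{equation}
If $R$ lies over a side in $J$, then both panels are long and $Y$ is a neighborhood of $x$. Otherwise exactly one of them is long, and $Y$ is a one-sided neighborhood bounded by $R$.

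\emph{The interior of a horizontal edge.} Take $Y$ as in \eqref{edgechart}, with $\rho$ the reflection through this edge. Let $\alpha$ and $\alpha'$ be the dihedral angles of $X_P$ and $X_{P'}$ at $x$, the angle being zero for a short panel. At least one of the two panels is long, so $\alpha+\alpha'>0$. The boundary of $V$ is smooth at $x$ and the two caps make a positive angle, so $\alpha+\alpha'<\pi$. Thus $Y$ is a wedge with faces $D_P$ and $\rho D_{P'}$ and with angle $\alpha+\alpha'\in(0,\pi)$.

\emph{A rung $I$.} Each black rung is equivalent under $\grp$ to a white one, so assume $I$ is white. Let $\pi/p$ be the dihedral angle of $V$ along $I$, and let $P$ be the panel containing $I$. Choose an endpoint $y$ of $I$. Let $\rho'$ and $\rho''$ be the reflections through the two horizontal edges of $P$ at $y$, and let $P'$ and $P''$ be the panels across these edges. These two panels meet along the black rung $\rho'I=\rho''I$. Set
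\begin{equation}
\label{rungchart}
Y:=X_P\cup\rho'X_{P'}\cup\rho''X_{P''}.
\end{equation}
Near $x$ the lens $X_P$ fills the wedge $V$, and the other two pieces are attached along its two walls. Let $\alpha'$ and $\alpha''$ be their dihedral angles. The lenses $X_{P'}$ and $X_{P''}$ lie in a wedge of angle $\pi/p$ and their caps make a positive angle, so $\alpha'+\alpha''<\pi/p$. Hence $Y$ is a wedge of angle
\[
\frac\pi p+\alpha'+\alpha''<\frac{2\pi}p\leq\pi.
\]

\emph{A vertex.} Every vertex is an endpoint $y$ of a white rung, and we take $Y$ as in \eqref{rungchart}. Near $y$ its boundary consists of the three sectors $D_P$, $\rho'D_{P'}$, and $\rho''D_{P''}$. They extend to smooth minimal surfaces whose tangent planes at $y$ are the horizontal plane and the tangent planes of the two walls of $V$. These planes have independent normals, so the three sectors bound one of the eight regions into which the extensions divide a neighborhood of $y$. Since the dihedral angles of $Y$ are less than $\pi$, that region is $Y$.

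Thus $U$ is a minimal polyhedron with the stated faces and edges. It is orientable because $\grp<SO(4)$. Retracting each lens onto its panel, equivariantly, retracts $U$ onto $B_0$. The rectangles over $J$ cut the interior of $U$ into open balls, so $U$ is a handlebody. Being homotopy equivalent to a circle, it is a solid torus.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:existence}(i) and (ii)}
If $J\neq\emptyset$, take $U$ as above. If $J=\emptyset$, then $m$ is even, and we instead take $U:=V/\cyc$ and identify $B_0$ with the image of a row. By \eqref{lattice} this image is an embedded annulus whose core represents $m/2$ times a generator of $\pi_1(U)$. In either case $U$ is a minimal polyhedron and a solid torus, $B_0\subset U$ is a $\pi_1$-injective band with $\partial B_0\subset\partial U$, and $\operatorname{int}U\cup\partial B_0$ injects into $\Sph^3/\grp$.

Round the creases of $B_0$ and push its interior slightly off $\partial U$, keeping its boundary fixed. This gives a properly embedded band $B_1$ with $\abs{B_1}<\abs{B_0}$. Let $B$ be the least-area band provided by Theorem \ref{plateau}(ii). Each component of $\partial U\setminus\partial B_0$ is creased along a rung, so $B$ is not contained in $\partial U$ and is properly embedded.

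Let $M=M_{W,m,J}$ be the preimage of $B$ in $\Sph^3$. It is compact, contains $\scaf$, and meets $\Ccol$ only on $\scaf$. Since $\grp$ acts freely off $\scaf\cup\Ccol$, the set $M\setminus\scaf$ is an embedded minimal surface covering the interior of $B$ with degree $\abs{\grp}$. Near a point of $\scaf$, the set $M$ is the union of the images of one local lift of $B$ under the stabilizer of that point. The corners of $\partial B$ have angles $\pi/p_v$ and are not interior to faces of $U$. So Propositions \ref{group} and \ref{reflection} show that $M$ is a closed embedded minimal surface.

An open band contributes nothing to the Euler characteristic, so $\chi(M)=\chi(\scaf)$. By \eqref{euler}, $M$ has genus $1+N(\abs{W}-2)$. Its area is $\abs{\grp}\abs{B}<\abs{\grp}\abs{B_0}=2\pi^2n$.

It remains to find the type. Let $\beta$ be the horizontal arc joining the midpoints of the two rungs of a rectangle $R$ over $e_i$. If $e_i\notin J$, then the image of $\beta$ lies in $\partial U\setminus\partial B$, so the two rungs lie on the same side of $M$.

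If $e_i\in J$, then the image of $\beta$ is a properly embedded arc in $U$. By \eqref{rungchart}, the crease of $B_0$ at the white rung of $R$ is rounded into $V$, and the crease at the black rung is rounded into the copy of $V$ across $R$. We may therefore choose $B_1$ to cross $\beta$ exactly once, transversely. Since $\partial B=\partial B_1$ and $H_2(U;\Z/2)=0$, the intersection number of $\beta$ with $B$ is also odd. So the two rungs lie on opposite sides of $M$, and $M$ has type $J$.
\qed

\section{Asymptotics and uniqueness in high genus}
\label{sec:characterization}

\subsection*{Karcher--Scherk towers}
Fix $p\geq2$. Take $p$ planes in $\R^3$ meeting at equal angles along the $z$-axis, together with the planes $z\in\pi\Z$. They divide $\R^3$ into cells, and the two families intersect in a union $\mathcal L_p$ of horizontal lines. Let $\mathsf T$ be vertical translation by $2\pi$.

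We recall some properties of the $\mathsf T$-invariant tower $\mathcal S_p$ of \cite{Kar}; see \cite[Section 2]{KW22}. It contains $\mathcal L_p$ and is asymptotic to the vertical planes. The set $\mathcal S_p\setminus\mathcal L_p$ consists of one disc in every other cell, in checkerboard fashion. Exactly two congruent copies of $\mathcal S_p$ contain $\mathcal L_p$, and they differ by vertical translation by $\pi$. In the Weierstrass representation each disc is a sector of angle $\pi/p$ and the Gauss map is $\zeta^{p-1}$. So the Gauss map takes each disc diffeomorphically onto a lune of angle $\pi-\pi/p$.

By the classification of P\'erez and Traizet \cite{PT}, every properly embedded minimal surface in $\R^3/\mathsf T$ of genus zero with $2p$ Scherk ends in equally spaced directions is congruent to $\mathcal S_p/\mathsf T$.

\subsection*{Limits}
Fix $W$ and $\Lambda$, let $m_j\to\infty$, and put $N_j=m_j\abs{W}/2$. Let $M_j\supset\scaf^{N_j}$ be closed embedded minimal surfaces of area at most $\Lambda$ and genus at most $1+N_j(\abs{W}-2)$. Each is invariant under the corresponding groups $\grp_j$ and $\cyc_j$. To \emph{blow up} at points $x_j\in\scaf^{N_j}$ means to multiply distances by $N_j$, center at $x_j$, and pass to a subsequence. Then $\Sph^3$ converges to $\R^3$, the fibers to vertical lines, and $\hopf^{2\pi/N_j}$ to $\mathsf T$.

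\begin{prop}[Asymptotic structure]
\label{asymptotics}
For large $j$ the surface $M_j$ lies within distance $O(1/N_j)$ of $\scaf^{N_j}$ and meets $\Ccol$ only on $\scaf^{N_j}$. Its blow-ups converge smoothly with multiplicity one. If $N_j\operatorname{dist}(x_j,\Ccol)$ is bounded, the limit is a tower containing the limit of the scaffolding. If this quantity tends to infinity, the limit is the plane to which $\Tcol$ converges. Moreover $M_j\to\Tcol$ as varifolds, and smoothly away from $\Ccol$.
\end{prop}

\begin{proof}
The Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}
\label{budget}
\int_{M_j/\cyc_j}\abs{A}^2=\frac{2\abs{M_j}-4\pi\chi(M_j)}{N_j}\leq8\pi(\abs{W}-2)+\frac{2\Lambda}{N_j}.
\end{equation}
So the rescaled surfaces have locally bounded total curvature, and by monotonicity they have uniformly bounded area ratios. By \cite{ChSc} and \cite{Wh}, a subsequence converges to a properly embedded, $\mathsf T$-invariant minimal surface $S$ of quadratic area growth. The convergence is smooth, with finite multiplicity, away from a discrete set where curvature concentrates. By \cite{All} this set is empty when the multiplicity is one.

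First blow up at points over a vertex $v$, and call the limit $S_v$. It contains $\mathcal L_{p_v}$. If it were a union of planes, it would contain infinitely many equally spaced horizontal ones, contrary to quadratic area growth. By the strong halfspace theorem \cite{HM} it is therefore connected, with some multiplicity $\theta_v$. Reflection through a line on $S_v$ exchanges its sides, and $\mathsf T$ is a product of two such reflections, so $S_v/\mathsf T$ is orientable.

The quotient has finite total curvature. By \cite{MR} it has finite genus $h_v$ and finitely many ends, each planar, helicoidal, or of Scherk type. The first two kinds give cubic area growth, so every end is asymptotic to the quotient of a vertical half-plane. Rays of $\mathcal L_{p_v}$ with different directions thus lie in different ends, and the number $q_v$ of ends is at least $2p_v$. Gauss--Bonnet gives
\[
\int_{S_v/\mathsf T}\abs{A}^2=4\pi(2h_v-2+q_v)\geq8\pi(p_v-1).
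\]
Summing over all vertices and using \eqref{budget} and \eqref{euler}, we find
\[
\sum_v4\pi\theta_v(2h_v-2+q_v)\leq8\pi(\abs{W}-2)=\sum_v8\pi(p_v-1).
\]
Hence $\theta_v=1$, $h_v=0$, and $q_v=2p_v$ for every $v$. So $S_v$ is a tower and the convergence is smooth. Furthermore the towers account, in the limit, for all the curvature in \eqref{budget}.

Now blow up at points with $N_j\operatorname{dist}(x_j,\Ccol)\to\infty$. The total curvature on compact sets tends to zero, so the convergence is smooth and the limit is a union of parallel planes. They are vertical, by $\mathsf T$-invariance and quadratic area growth. The one through the origin contains the limit of the scaffolding, so it is the limit of $\Tcol$. Over a large disc in this plane the finitely many sheets of $M_j$ converging to it are ordered. Reflection through a circle of the scaffolding reverses the order and preserves the sheet containing that circle. Hence all these circles lie on the middle sheet.

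It follows that there is $R$ such that, for large $j$ and near each point of $\Tcol$ at distance at least $R/N_j$ from $\Ccol$, a single sheet of $M_j$ contains the nearby scaffolding. This sheet is a graph over $\Tcol$, and its rescaled $C^2$ norm is as small as we please if $R$ and $j$ are large. Since $M_j$ is embedded, these sheets agree on overlaps with one another and with the wings of the approximate towers. Together with the latter they form a closed surface, which is all of $M_j$ because $M_j$ is connected.

This proves the claims about position and blow-ups. The part of $M_j$ within $R/N_j$ of $\Ccol$ has area $O(R/N_j)$, so varifold convergence follows. Smooth convergence away from $\Ccol$ then follows from \cite{All}.
\end{proof}

Taking $\Lambda=2\pi^2n$ proves Theorem \ref{thm:existence}(iii).

\subsection*{Proof of Theorem \ref{thm:characterization}}
Suppose $M_j$ is a sequence of counterexamples with $m_j\to\infty$. By Proposition \ref{asymptotics}, $M_j$ has a type $J_j$ for large $j$. By Proposition \ref{colorings} the surface $M_j':=M_{W,m_j,J_j}$ is defined, and Proposition \ref{asymptotics} applies to it too. Pass to a subsequence along which both sequences have limit towers at each of the vertices $\gamma(0),\dots,\gamma(d-1)$.

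Let $C_*$ be the fiber over a fixed interior point of $\Delta$. In a tower, an empty cell joins its segment of the axis to the distant part of the bisector of its wedge. So which of the two towers arises at $\gamma(i)$ is determined by whether $I_{i,0}$ lies on the same side of the surface as $C_*$. Applying $\hopf^{\pi/N_j}$ preserves the scaffolding and the type and switches all the towers. After applying it to $M_j'$ if necessary, we may assume that the towers of the two sequences agree at $\gamma(0)$. Since the types agree, the towers then agree at every $\gamma(i)$, and by symmetry along all of $\Ccol$.

Thus all blow-ups of $M_j$ and $M_j'$ have the same limits. In the rescaled metric $M_j'$ is therefore the normal graph over $M_j$ of a function $u_j$ which tends to zero uniformly with all its derivatives. It vanishes on $\scaf^{N_j}$ but, by assumption, not identically. Both surfaces being minimal, $u_j$ solves a linear elliptic equation whose coefficients converge to those of the Jacobi operator of the limit. Blow up at a point of the scaffolding nearest to a maximum of $\abs{u_j}$. A subsequence of $u_j/\max\abs{u_j}$ converges to a bounded Jacobi field $u\not\equiv0$, on a plane or a tower, which vanishes on the limit of the scaffolding.

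On a plane $u$ is harmonic and bounded, hence constant, hence zero. On a tower we transplant $u$ by the Gauss map, as is done in \cite{KW22}. On each lune it becomes a bounded solution of $\Delta_{\Sph^2}u+2u=0$ which vanishes on the boundary except at the two points corresponding to ends. These points are removable. The lune is a proper subdomain of a hemisphere, so its first Dirichlet eigenvalue exceeds $2$. Again $u\equiv0$, a contradiction.
\qed

\subsection*{Failure of the characterization in low genus}
The hypothesis of the next proposition holds for $A_3$, $B_3$, and $H_3$, and for $I_2(k)\times A_1$ when $k\geq4$.

\begin{prop}[A further surface for $m=2$]
\label{nonuniqueness}
Suppose $\abs{W}>\pi n$, and let $m=2$, so that $N=\abs{W}$. Then $\scaf^N$ lies on a closed embedded minimal surface of type $\emptyset$ and genus $1+N(\abs{W}-2)$ which is congruent to none of the surfaces $M_{W,2,J}$.
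\end{prop}

\begin{proof}
Consider the solid torus $V/\langle\hopf^{\pi/N}\rangle$. By \eqref{lattice} its boundary is $\R^2$ modulo the meridian $(d,-2)$ and the longitude $(0,1)$. The scaffolding descends to one simple closed curve, of class $(d,0)=(d,-2)+2(0,1)$. Such a curve bounds a properly embedded $\pi_1$-injective M\"obius band. Apply Theorem \ref{plateau}(ii). The resulting M\"obius band cannot lie in a torus, so it is properly embedded. Its preimage in $V/\cyc$ is an annulus bounded by $(\scaf^N\cap V)/\cyc$.

Exactly as in the case $J=\emptyset$ of Theorem \ref{thm:existence}, this annulus generates a closed embedded minimal surface $M$ of the stated type and genus. Since $\hopf^{\pi/N}$ normalizes $\grp$ and preserves $M\cap V$, it preserves $M$. It takes each rung to the next one on the same fiber, so it exchanges the sides of $M$. Hence every fiber meets $M$ at least $2N$ times. As $\Pi$ does not increase area,
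\[
\abs{M}\geq2N\pi=2\pi\abs{W}>2\pi^2n>\abs{M_{W,2,J}}.\qedhere
\]
\end{proof}

\end{document}
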